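\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathcal F}
\newcommand{\un}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\newcommand{\Mc}{\mathsf M_{\mathsf c,q}(X)}
\newcommand{\Mt}{\mathsf M_{\mathsf t,q}(X)}
\newcommand{\les}{\lesssim}

\begin{document}

\title[Vector-valued Littlewood-Paley-Stein inequalities]
{A short proof of the vector-valued Littlewood-Paley-Stein inequalities
for semigroups of regular contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\{P_t\}_{t>0}$ be the Poisson semigroup subordinated to a semigroup of
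regular contractions on $L_p(\Omega)$, $1<p<\infty$. Xu proved that for a Banach
space $X$ of martingale cotype $q$, the $q$-variant of the $g$-function of
$\{P_t\}_{t>0}$ is bounded on $L_p(\Omega;X)$ with a constant of optimal order
$\max(p^{1/q},p')$, and that the reverse inequality holds under martingale type
$q$. We give a short proof of this theorem, with the same constants. After
Fendler's dilation, a martingale on the discrete cube and two identities for the
density $\frac12e^{-|s|}$ yield a pointwise bound for the $g$-function. No
singular integrals, weights, sparse families or functional calculus are needed.
We also recover the version for analytic semigroups and the optimality of the
order.
\end{abstract}

\maketitle

\section{Introduction}

Stein \cite{Stein} showed that, for a symmetric diffusion semigroup, the
$L_p$-norm of the Littlewood-Paley $g$-function of $f$ is equivalent to the norm
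of $f$ modulo fixed points. For functions with values in a Banach space, the two
halves of this equivalence are governed by martingale cotype and martingale type
\cite{Xu98,MTX,Xu20}. In \cite{Xu}, Xu extended the theory to semigroups that
act on a single $L_p$-space and need not be symmetric or markovian, and he found
the optimal growth in $p$ of the cotype constant. The purpose of this article is
to give a simple proof of his theorem.

We first describe the setting. Let $(\Omega,\mu)$ be a $\sigma$-finite measure
space, $1<p<\infty$, and $p'$ the conjugate index. An operator $T$ between
$L_p$-spaces is a \emph{regular contraction} if there is a positive contraction
$|T|$ with $|Tf|\le|T|(|f|)$ for all $f$ (see \cite[Chapter~1]{MN}). In this
case $T^*$ is a regular contraction too. Moreover, for every Banach space $Y$,
the operator $T\otimes\mathrm{Id}_Y$ extends to a contraction between the
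$Y$-valued spaces. The extension is still denoted by $T$, and it satisfies
$\|Tf\|_Y\le|T|(\|f\|_Y)$.

Let $\{T_t\}_{t>0}$ be a strongly continuous semigroup of regular contractions
on $L_p(\Omega)$. Its subordinated Poisson semigroup is
\begin{equation}\label{sub}
 P_t=\int_0^\infty\eta(s)\,T_{t^2s}\,ds,\qquad
 \eta(s)=\frac1{2\sqrt\pi}\,s^{-\frac32}e^{-\frac1{4s}}.
\end{equation}
By the mean ergodic theorem, the averages $M_t=\frac1t\int_0^tT_s\,ds$ converge
strongly, as $t\to\infty$, to a projection $\mathsf F$ onto the fixed points. By
density the same is true on $L_p(\Omega;X)$ for any Banach space $X$. Writing
$\partial=\frac{\partial}{\partial t}$, we put
\[
 \G_q^P(f)=\Big(\int_0^\infty\|t\partial P_tf\|_X^q\,\frac{dt}t\Big)^{\frac1q},
 \qquad f\in L_p(\Omega;X).
\]
We define $\G_q^T(f)$ in the same way whenever $T_tf$ is differentiable in $t$.

The space $X$ has \emph{martingale cotype} $q$, $2\le q<\infty$, if
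\[
 \sum_k\E\|g_k-g_{k-1}\|_X^q\le c^q\sup_k\E\|g_k\|_X^q
\]
for all finite $X$-valued $L_q$-martingales. The least $c$ is $\Mc$.
\emph{Martingale type} $q$, $1<q\le2$, and its constant $\Mt$ are defined by the
reverse inequality with $c^{-1}$ in place of $c$. For other values of
$q\in(1,\infty)$ only the zero space has these properties. We write $a\les b$ if
$a\le Cb$ with an absolute constant $C$, and $\|\cdot\|_p$ for the norm of a
scalar or vector-valued $L_p$-space.

The result to be proved is \cite[Theorem~1.2]{Xu}.

\begin{thm}[Xu]\label{main}
Let $1<p<\infty$, let $\{T_t\}_{t>0}$ be a strongly continuous semigroup of
regular contractions on $L_p(\Omega)$, and let $f\in L_p(\Omega;X)$.
\begin{enumerate}[\rm(i)]
\item If $X$ has martingale cotype $q$, then
\[
 \|\G_q^P(f)\|_p\les\max\big(p^{\frac1q},\,p'\big)\,\Mc\,\|f\|_p.
\]
\item If $X$ has martingale type $q$, then
\[
 \|f-\mathsf Ff\|_p\les\max\big(p,\,(p')^{\frac1{q'}}\big)\,\Mt\,\|\G_q^P(f)\|_p.
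\]
\end{enumerate}
\end{thm}

In (i) one may replace $\|f\|_p$ by $\|f-\mathsf Ff\|_p$, because
$\partial P_t\mathsf F=0$. With little extra work we also obtain the companion
result \cite[Theorem~1.4]{Xu} on $\{T_t\}_{t>0}$ itself.

\begin{thm}[Xu]\label{heat}
Let $\{T_t\}_{t>0}$ be as above.
\begin{enumerate}[\rm(i)]
\item Theorem~\ref{main}\,{\rm(ii)} holds with $\G_q^T$ in place of $\G_q^P$,
for $f$ in the domain of the generator.
\item Suppose that $X$ has martingale cotype $q$, and that $\{T_t\}_{t>0}$
extends analytically to a sector $|\arg z|<\beta_0\le\frac\pi2$, with
$\|T_z\|\le\mathsf T$ on $L_p(\Omega;X)$. Let
$\theta=\min(\frac pq,\frac{p'}{q'})$. Then
\[
 \|\G_q^T(f)\|_p\les(\theta\beta_0)^{-3}\,\mathsf T^\theta
 \max\big(p^{\frac2q},\,(p')^{1+\frac1{q'}}\big)\,\Mc\,\|f\|_p.
\]
\end{enumerate}
\end{thm}

Let us recall the earlier proofs. In \cite{Xu}, Theorem~\ref{main}\,(i) is
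reduced to the translation group of $\R$ by Fendler's dilation and a
transference argument. It is then deduced from an estimate for square functions
on $\R^d$ with H\"older kernels \cite[Theorem~1.5]{Xu}. That estimate uses
Wilson's decomposition into smooth atoms, a weighted inequality for the area
function when $p>q$, and Calder\'on-Zygmund theory when $p<q$. Lerner, Lorist
and Ombrosi \cite[Section~7]{LLO} simplified this Euclidean step by sparse
domination. Their argument takes a weak type $(1,1)$ estimate for the square
function as its input, and the reduction to $\R$ is still required. As far as we
know, this combination is the simplest proof so far. The related papers
\cite{HL,HXZ,LLL} study the constants for symmetric semigroups or for kernels on
$\R^d$.

Our proof bypasses the Euclidean estimate, which we do not reprove. It has three
parts.
\begin{itemize}
\item[a)] Given commuting invertible isometries $V_1,\dots,V_n$, we apply the
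martingale inequality to $\e\mapsto V_1^{\e_1}\cdots V_n^{\e_n}f$ on
$\{0,1\}^n$. This controls the differences $(V_k-I)f$, smoothed by a product of
averages (Lemma~\ref{cube}). The dependence on $p$ is that of the martingale
inequality, and nothing is lost afterwards.
\item[b)] We take for $V_k$ the dilation group at a random time with a two-sided
exponential law. In the mean, the product of averages then telescopes to a
resolvent of $d^2/ds^2$.
\item[c)] The inverse of this resolvent is a differential operator. So the
smoothing can be undone on any smooth kernel, which gives a pointwise bound
(Proposition~\ref{dom}).
\end{itemize}
The proof of Theorem~\ref{main}\,(i) quotes only Doob's inequality and Fendler's
dilation theorem. Part (ii) uses in addition the mean ergodic theorem and the
duality between martingale type and cotype.

Several of the ingredients are borrowed. The use of Fendler's theorem and the
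duality argument follow \cite{Xu}. Lemma~\ref{mart} is proved by the classical
stopping arguments of Burkholder-Gundy \cite{BG} and Garsia \cite{Garsia}.
Martingales on the cube generated by translates of a function were used for
metric cotype by Eskenazis, Mendel and Naor \cite{EMN}. For translations by
$2^k$, part a) amounts to averaging over dyadic grids, as in \cite{GJ}. The
telescoping in b) expresses the well known self-decomposability of the Laplace
law (compare \cite{GL} for the exponential law). What appears to be new is the
combination of a), b) and c).

Section~\ref{S2} contains a), and Section~\ref{S3} contains b) and c).
Theorem~\ref{main} is proved in Section~\ref{S4}. Section~\ref{S5}, which is not
needed for that proof, deals with Theorem~\ref{heat} and with optimality.
Whenever $X$ has martingale cotype $q$, we set
\[
 \mathsf M=\Mc,\qquad \kappa=12\max\big(p^{\frac1q},\,p'\big)\,\mathsf M.
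\]
Integrals of operators are taken in the strong sense.


\section{Dyadic martingales and commuting isometries}\label{S2}

In this section and the next, $X$ has martingale cotype $q$. A \emph{dyadic
martingale} is a martingale on $\{0,1\}^n$, with the uniform probability, for a
filtration $(\F_k)$ that reveals one coordinate at a time. The first lemma is
standard (see \cite{Pisier}). We prove it because we need its constant.

\begin{lem}\label{mart}
Let $(g_k)_{0\le k\le n}$ be an $X$-valued dyadic martingale and
$d_k=g_k-g_{k-1}$. Then
\[
 \Big\|\Big(\sum_{k=1}^n\|d_k\|_X^q\Big)^{\frac1q}\Big\|_p\le\kappa\,\|g_n\|_p.
\]
\end{lem}

\begin{proof}
Put $S_k=(\sum_{j\le k}\|d_j\|^q)^{1/q}$, $S=S_n$ and $g^*=\max_k\|g_k\|$.
Doob's inequality gives $\|g^*\|_p\le p'\|g_n\|_p$. On each atom of $\F_{k-1}$
the difference $d_k$ takes two opposite values, so $\|d_k\|$ is
$\F_{k-1}$-measurable. For any sets $A_k\in\F_{k-1}$, the definition of cotype
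gives
\begin{equation}\label{stop}
 \E\sum_k\un_{A_k}\|d_k\|^q\le\mathsf M^q\,\E\Big\|\sum_k\un_{A_k}d_k\Big\|^q.
\end{equation}
The case $p=q$ is the definition itself.

Let $p>q$. For $\lambda>0$ take $A_k=\{S_k>\lambda\}$. These sets increase with
$k$, so $\sum_k\un_{A_k}d_k$ is of the form $g_n-g_m$ on $\{S>\lambda\}$ and
vanishes elsewhere. Hence \eqref{stop} gives
\[
 \E(S^q-\lambda^q)_+\le(2\mathsf M)^q\,\E\big[(g^*)^q\un_{\{S>\lambda\}}\big].
\]
Integrating against $(p-q)\lambda^{p-q-1}d\lambda$, we get
\[
 \frac qp\,\E S^p\le(2\mathsf M)^q\,\E\big[(g^*)^qS^{p-q}\big]
 \le(2\mathsf M)^q\,\|g^*\|_p^q\,\|S\|_p^{p-q}.
\]
Since $p'\le2$, it follows that $\|S\|_p\le4p^{1/q}\,\mathsf M\|g_n\|_p$.

Let $p<q$. Put $\rho_k=\max_{1\le j\le k}(\|g_{j-1}\|+\|d_j\|)$ and
$\rho=\rho_n\le3g^*$, and take $A_k=\{\rho_k\le\lambda\}$. Now
$\sum_k\un_{A_k}d_k$ is either $0$ or $g_m-g_0$ with $\rho_m\le\lambda$, so its
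norm is at most $2\min(\rho,\lambda)$. On $\{\rho\le\lambda\}$ all the
indicators equal $1$. Therefore \eqref{stop} gives
\[
 \E\min\Big(\frac S{2\mathsf M},\lambda\Big)^q
 \le\E\min(\rho,\lambda)^q+\lambda^q\Pr(\rho>\lambda)
 \le2\,\E\min(\rho,\lambda)^q.
\]
Integrate against $\lambda^{p-q-1}d\lambda$. Since
$\int_0^\infty\min(a,\lambda)^q\lambda^{p-q-1}d\lambda=c_{p,q}\,a^p$, the
constant $c_{p,q}$ cancels, and we obtain
$\|S\|_p\le4\mathsf M\|\rho\|_p\le12p'\,\mathsf M\|g_n\|_p$.
\end{proof}

\begin{lem}\label{cube}
Let $V_1,\dots,V_n$ be commuting invertible operators on an $L_p$-space such
that all $V_j$ and $V_j^{-1}$ are regular contractions. Put
$W_j=\frac14(2I+V_j+V_j^{-1})$. Then for every $f\in L_p(X)$,
\[
 \Big\|\Big(\sum_{k=1}^n\big\|(V_k-I)W_1\cdots W_{k-1}f\big\|_X^q\Big)^{\frac1q}\Big\|_p
 \le4\kappa\,\|f\|_p.
\]
\end{lem}

\begin{proof}
For $\e\in\{0,1\}^n$ let $V^\e=V_1^{\e_1}\cdots V_n^{\e_n}$. Let $g_k$ be the
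average of $V^\e f$ over $\e_1,\dots,\e_k$. At almost every point of the measure
space, $(g_n,\dots,g_0)$ is a dyadic martingale ending at $g_0=V^\e f$. Its
differences are
\[
 d_k=g_{k-1}-g_k=\big(\e_k-\tfrac12\big)\prod_{j>k}V_j^{\e_j}\;(V_k-I)
 \prod_{j<k}\frac{I+V_j}2\,f.
\]
Apply $V^{-\e}=(V^\e)^{-1}$, which cancels the factors with $j>k$, and average
over $\e$. Since $W_j=\frac{I+V_j^{-1}}2\cdot\frac{I+V_j}2$, this gives
\[
 \E\big[(1-\e_k)V^{-\e}d_k\big]=-\tfrac14\,(V_k-I)W_1\cdots W_{k-1}f.
\]
For each $\e$, the operator $V^{-\e}$ and the multiplication of the $k$-th
coordinate by $1-\e_k$ are contractions of $Z=L_p(\ell_q^n(X))$. So the left
hand side of the desired inequality is at most
\[
 4\,\E\|(d_k)_k\|_Z\le4\big(\E\|(d_k)_k\|_Z^p\big)^{\frac1p}
 \le4\kappa\big(\E\|V^\e f\|_p^p\big)^{\frac1p}\le4\kappa\|f\|_p,
\]
where the middle step is Lemma~\ref{mart} at each point.
\end{proof}


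\section{A pointwise domination}\label{S3}

We use Fendler's dilation theorem, proved in \cite{Fe} for positive contractions
and in \cite{Fe2} for regular ones.

\medskip\noindent\textbf{Theorem A} (Fendler).
\emph{Let $\{T_t\}_{t>0}$ be a strongly continuous semigroup of regular
contractions on $L_p(\Omega)$, $1<p<\infty$. There exist a measure space
$\widetilde\Omega$, a strongly continuous group $\{U_s\}_{s\in\R}$ of regular
contractions on $L_p(\widetilde\Omega)$, and regular contractions
$J:L_p(\Omega)\to L_p(\widetilde\Omega)$ and
$Q:L_p(\widetilde\Omega)\to L_p(\Omega)$ such that $T_s=QU_sJ$ for all $s>0$.}

\medskip
For $k\in\Z$ put
\[
 h_k=2^{k/2},\qquad \nu_k(s)=\frac1{2h_k}\,e^{-|s|/h_k}\quad(s\in\R).
\]
The probability density $\nu_k$ has Fourier transform
$\int e^{-is\xi}\nu_k(s)\,ds=(1+2^k\xi^2)^{-1}$. Comparing Fourier transforms,
we obtain the two identities on which the proof rests:
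\begin{align}
 \tfrac12(\nu_{k-1}+\nu_{k-1}*\nu_k)&=\nu_k,\label{id1}\\
 (\psi-2^{k-1}\psi'')*\nu_{k-1}&=\psi,\qquad\psi\in C_c^2(\R).\label{id2}
\end{align}

\begin{prop}\label{dom}
For every $f\in L_p(\Omega;X)$ there are nonnegative functions $\delta_k$ on
$\Omega$, $k\in\Z$, with the following properties.
\begin{enumerate}[\rm(i)]
\item $\big\|(\sum_k\delta_k^q)^{1/q}\big\|_p\le4\kappa\|f\|_p$.
\item If $\psi\in C^2(\R)$ is supported in $[0,2h_k]$ and $\int\psi=0$, then
\[
 \Big\|\int_0^\infty\psi(s)T_sf\,ds\Big\|_X
 \les\big(h_k\|\psi\|_\infty+h_k^3\|\psi''\|_\infty\big)\,\delta_k\quad\text{a.e.}
\]
\end{enumerate}
\end{prop}

\begin{proof}
With the notation of Theorem~A, let $R_k=\int_\R\nu_k(s)U_s\,ds$ and
\[
 \delta_k=\int_\R\big\|Q(U_s-I)R_{k-1}Jf\big\|_X\,\nu_k(s)\,ds.
\]

(i) Fix integers $m<n$. Let $s_{m+1},\dots,s_n$ be independent random variables,
where $s_j$ has density $\nu_j$. Put $V_j=U_{s_j}$, define $W_j$ as in
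Lemma~\ref{cube}, and set
\[
 D_k=Q(V_k-I)W_{m+1}\cdots W_{k-1}R_mJf,\qquad m<k\le n.
\]
Apply Lemma~\ref{cube} to $R_mJf$, and recall that $Q$ is contractive between
the $\ell_q(X)$-valued spaces. For all values of the $s_j$, we get
\begin{equation}\label{Dk}
 \Big\|\Big(\sum_{m<k\le n}\|D_k\|_X^q\Big)^{\frac1q}\Big\|_p\le4\kappa\|f\|_p.
\end{equation}
Since $\nu_j$ is even, $\E W_j=\frac12(I+R_j)$. Thus \eqref{id1} reads
$(\E W_j)R_{j-1}=R_j$. Consequently, integrating $D_k$ in
$s_{m+1},\dots,s_{k-1}$ gives $Q(U_{s_k}-I)R_{k-1}Jf$, and so
$\delta_k\le\E\|D_k\|_X$ a.e. By \eqref{Dk} and Minkowski's inequality in
$L_p(\ell_q)$, assertion (i) holds for the sum over $m<k\le n$. Now let
$m\to-\infty$ and $n\to\infty$.

(ii) The function $\widetilde\psi=\psi-2^{k-1}\psi''$ is supported in $[0,2h_k]$
and has integral zero. By \eqref{id2},
\[
 \int_0^\infty\psi(s)T_sf\,ds=\int_\R\widetilde\psi(s)\,QU_sR_{k-1}Jf\,ds
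 =\int_\R\widetilde\psi(s)\,Q(U_s-I)R_{k-1}Jf\,ds.
\]
It remains to note that
$|\widetilde\psi|\le2e^2h_k\|\widetilde\psi\|_\infty\,\nu_k$.
\end{proof}


\section{Proof of Theorem~\ref{main}}\label{S4}

We divide the proof into three steps. The space $X$ has martingale cotype $q$ in
the first two.

\medskip\noindent\emph{Step 1: Smooth kernels.}
Let $\gamma(s)=\min(s,s^{-1})^{1/2}$, and let $\Phi\in C^3(0,\infty)$ satisfy
\begin{equation}\label{Phi}
 |s^j\Phi^{(j)}(s)|\les\gamma(s),\qquad s>0,\quad 0\le j\le3.
\end{equation}
Put $\Psi_t=\int_0^\infty\Phi'(s)T_{ts}\,ds$. We claim that
\begin{equation}\label{gen}
 \Big\|\Big(\int_0^\infty\|\Psi_tf\|_X^q\,\frac{dt}t\Big)^{\frac1q}\Big\|_p
 \les\kappa\,\|f\|_p.
\end{equation}

Fix a smooth function $\chi$ supported in $[\frac12,2]$ with
$\sum_k\chi(s/h_k)=1$ for $s>0$, and let
\[
 \psi_{t,k}(s)=\frac d{ds}\big[\chi(s/h_k)\,\Phi(s/t)\big].
\]
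This function is supported in $[h_k/2,2h_k]$ and has integral zero. The Leibniz
rule and \eqref{Phi} give
\[
 h_k\|\psi_{t,k}\|_\infty+h_k^3\|\psi_{t,k}''\|_\infty\les\gamma(h_k/t).
\]
In particular, $\sum_k\psi_{t,k}$ converges in $L_1(0,\infty)$ to
$t^{-1}\Phi'(\cdot/t)$, so that $\Psi_t=\sum_k\int\psi_{t,k}(s)T_s\,ds$. By
Proposition~\ref{dom}\,(ii), for each $t>0$,
\[
 \|\Psi_tf\|_X\les\sum_k\gamma(h_k/t)\,\delta_k\quad\text{a.e.}
\]
Now $\sum_k\gamma(h_k/t)\les1$ and $\int_0^\infty\gamma(h_k/t)\frac{dt}t=4$.
Hence Fubini's theorem and H\"older's inequality yield
\[
 \Big(\int_0^\infty\|\Psi_tf\|_X^q\,\frac{dt}t\Big)^{\frac1q}
 \les\Big(\int_0^\infty\sum_k\gamma(h_k/t)\,\delta_k^q\,\frac{dt}t\Big)^{\frac1q}
 \les\Big(\sum_k\delta_k^q\Big)^{\frac1q}\quad\text{a.e.}
\]
Thus \eqref{gen} follows from Proposition~\ref{dom}\,(i).

\medskip\noindent\emph{Step 2: The Poisson kernel.}
By \eqref{sub}, $P_t=\int_0^\infty t^{-2}\eta(s/t^2)T_s\,ds$. This kernel is a
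smooth $L_1$-valued function of $t$, and differentiation gives
\begin{equation}\label{dP}
 t\partial P_t=\int_0^\infty\Phi'(s)T_{t^2s}\,ds=\Psi_{t^2},\qquad
 \Phi(s)=-2s\,\eta(s)=-\frac{e^{-\frac1{4s}}}{\sqrt{\pi s}}.
\end{equation}
For $j\le3$ we have $|s^j\Phi^{(j)}(s)|\les s^{-1/2}(1+s^{-1})^3e^{-1/(4s)}$, so
\eqref{Phi} holds. Part (i) of the theorem is therefore \eqref{gen}, after the
change of variable $t\mapsto t^2$.

\medskip\noindent\emph{Step 3: Duality.}
Let $X$ have martingale type $q$. Then $X^*$ has martingale cotype $q'$, with
$\mathsf M_{\mathsf c,q'}(X^*)\le2\Mt$ (see \cite{Pisier}). The adjoint
semigroup $\{T_t^*\}_{t>0}$ consists of regular contractions on
$L_{p'}(\Omega)$. It is strongly continuous by reflexivity, and its Poisson
semigroup is $\{P_t^*\}_{t>0}$.

For $\phi\in L_1(0,\infty)$, the integral $\int\phi(s)T_{rs}f\,ds$ tends to
$(\int\phi)f$ as $r\to0$, and to $(\int\phi)\mathsf Ff$ as $r\to\infty$. Indeed,
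for $\phi=\un_{(0,a)}$ these are strong continuity and the mean ergodic theorem,
and such functions span a dense subspace of $L_1$. Let $g\in L_{p'}(\Omega;X^*)$
and $u(t)=\langle P_tf,g\rangle$. Taking $\phi=\eta$ in \eqref{sub} and
$\phi=\Phi'$ in \eqref{dP}, we see that $u(0+)=\langle f,g\rangle$, that
$u(\infty)=\langle\mathsf Ff,g\rangle$, and that $tu'(t)\to0$ at both ends.
Moreover, $u''(2t)=\langle\partial P_tf,\partial P_t^*g\rangle$ by the semigroup
law. Integration by parts gives
\[
 \langle f-\mathsf Ff,g\rangle=\int_0^\infty tu''(t)\,dt
 =4\int_0^\infty\langle t\partial P_tf,\,t\partial P_t^*g\rangle\,\frac{dt}t.
\]
By H\"older's inequality and part (i) for $X^*$, $p'$ and $q'$,
\begin{align*}
 |\langle f-\mathsf Ff,g\rangle|
 &\le4\,\|\G_q^P(f)\|_p\,\|\G_{q'}^{P^*}(g)\|_{p'}\\
 &\les\max\big(p,\,(p')^{\frac1{q'}}\big)\,\Mt\,\|\G_q^P(f)\|_p\,\|g\|_{p'}.
\end{align*}
Since $L_{p'}(\Omega;X^*)$ is norming for $L_p(\Omega;X)$, part (ii) follows.
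This completes the proof of Theorem~\ref{main}.\qed


\section{Analytic semigroups and optimality}\label{S5}

The interpolation argument in the next proof is the one of
\cite[Section~2]{Xu}. The functional calculus used there is replaced by
\eqref{gen}.

\begin{proof}[Proof of Theorem~\ref{heat}]
(i) By \eqref{sub},
$t\partial P_tf=2\int_0^\infty\eta(s)\,(r\partial_rT_rf)|_{r=t^2s}\,ds$.
Minkowski's inequality gives $\G_q^P(f)\le2\,\G_q^T(f)$, and we apply
Theorem~\ref{main}\,(ii).

(ii) Write $T_t=e^{-tA}$. For $\Phi(s)=se^{-s}$ we have
$\Psi_t=tA(I+tA)^{-2}$. Hence, using $T_t=(tM_t)'$,
\[
 t\partial T_t=-N_t\Psi_t,\qquad
 N_t=(I+tA)^2T_t=M_t-3tM_t'+t^2M_t''+t^3M_t'''.
\]
We estimate the norm of $\operatorname{diag}(N_{t_1},\dots,N_{t_n})$ on
$Z_q=L_p(\Omega;\ell_q^n(X))$ for arbitrary $t_k>0$. Put
$M_z=\int_0^1T_{sz}\,ds$ and $\Delta(z)=\operatorname{diag}(M_{t_kz})$ for
$|\arg z|<\beta_0$. Clearly $\Delta(z)$ has norm at most $\mathsf T$ on $Z_p$.

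Akcoglu's theorem \cite{Ak} states that
$\|\sup_N\frac1N\sum_{j<N}S^jv\|_p\le p'\|v\|_p$ for a positive contraction $S$
on $L_p$ and $v\ge0$. For real $z>0$, approximate all the $M_{t_kz}$ by Ces\`aro
means of a single $T_\tau$, with $\tau\to0$, and take $S=|T_\tau|$. This shows
that $\Delta(z)$ has norm at most $p'$ on $Z_\infty$. The same argument for the
adjoint semigroup shows that it has norm at most $p$ on $Z_1$.

Now apply Stein's interpolation theorem to $w\mapsto\Delta(re^{i\beta w})$ on
the strip $0\le\operatorname{Re}w\le1$, where $r>0$ and $|\beta|<\beta_0$. We
use the couple $(Z_\infty,Z_p)$ if $p\le q$, and the couple $(Z_1,Z_p)$ if
$p>q$. In both cases the space at $w=\theta$ is $Z_q$. So for
$|\arg z|<\theta\beta_0$, the norm of $\Delta(z)$ on $Z_q$ is at most
\[
 B=\mathsf T^\theta(p')^{\frac1{q'}}\ \text{ if }p\le q,\qquad
 B=\mathsf T^\theta p^{\frac1q}\ \text{ if }p>q.
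\]
Here we used $1-\theta\le\frac1{q'}$ in the first case and $1-\theta\le\frac1q$
in the second. Cauchy's formula on the circle $|z-1|=\theta\beta_0/2$ bounds
$\Delta^{(j)}(1)=\operatorname{diag}(t_k^jM^{(j)}_{t_k})$ for $j\le3$, and gives
\[
 \|\operatorname{diag}(N_{t_k})\|_{Z_q\to Z_q}\les(\theta\beta_0)^{-3}B.
\]

The functions $t\mapsto\Psi_tf$ and $t\mapsto t\partial T_tf$ are $C^1$ with
values in $L_p(\Omega;X)$. Thus they have a.e.\ continuous versions whose
suprema over compact intervals lie in $L_p$, and we may pass from Riemann sums
to integrals. By \eqref{gen},
$\|\G_q^T(f)\|_p\les(\theta\beta_0)^{-3}B\kappa\|f\|_p$. Finally,
$\kappa\les p'\,\mathsf M$ if $p\le q$, and $\kappa\les p^{1/q}\,\mathsf M$ if
$p>q$.
\end{proof}

Since $\mathsf M_{\mathsf c,q}(\mathbb C)\le2$, the next proposition shows that
the order in Theorem~\ref{main}\,(i) is optimal. The statement and the first
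example are from \cite[Section~8]{Xu}. The second example replaces the
martingale construction given there.

\begin{prop}
Let $\{P_t\}_{t>0}$ be the classical Poisson semigroup on $\R$, and let
$X=\mathbb C$. The best constant in $\|\G_q^P(f)\|_p\le C\|f\|_p$ satisfies
$C\gtrsim\max(p^{1/q},p')$.
\end{prop}

\begin{proof}
For $f(x)=(1+x^2)^{-1}$ we have $\|f\|_p\le\pi$ and
\[
 t\partial P_tf(x)=t\,\frac{x^2-(t+1)^2}{(x^2+(t+1)^2)^2}\gtrsim\frac1x
 \qquad\text{if }x\ge4,\ \ \frac x8\le t\le\frac x4.
\]
Hence $C\gtrsim(\int_4^\infty x^{-p}dx)^{1/p}\gtrsim p'$.

Next, $H(z)=z^i(z+i)^{-2}$ is bounded and holomorphic in the upper half-plane,
where $e^{-\pi}\le|z^i|\le1$. Its boundary function $f$ satisfies
$\|f\|_p\le\pi$ and $P_tf(x)=H(x+it)$. For $z=x+it$ with
$0<x\le t\le\frac1{10}$,
\[
 |t\partial P_tf(x)|=|H(z)|\,\Big|\frac{it}z-\frac{2t}{z+i}\Big|
 \ge\frac{e^{-\pi}}2\Big(\frac1{\sqrt2}-\frac15\Big).
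\]
Thus $\G_q^P(f)(x)\gtrsim p^{1/q}$ for $0<x<e^{-p}/10$, whence
$C\gtrsim p^{1/q}$.
\end{proof}

\begin{rk}
Inequality \eqref{gen} also recovers the bound for the heat semigroup on $\R^d$
in Xu's answer \cite[Corollary~1.6]{Xu} to the question of Naor and Young
\cite{NY}. In polar coordinates, $t\partial e^{t\Delta}$ is the average over
unit vectors $v$ of the operators $\Psi_{\sqrt t}$ associated with the
translations $T_sf=f(\cdot+sv)$ and with $\Phi(s)=c_d\,s^de^{-s^2/4}$. So its
$g$-function has norm at most $C_d\,\kappa$. By \cite{LLL}, for $q>2$ the
dependence on $d$ cannot be removed.
\end{rk}


\end{document}
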